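# Optimal Metric Decompositions in High Dimension in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Krauthgamer, Petruschka and Petruschka sample padded decompositions of $n$ points in $\ell_\infty^d$ with quality $O(\log n\log\log d)$ in time $\tilde O(nd^2)$. We achieve quality $O(\log n)$ in expected time $O(nd)+n^{1+o(1)}$. This quality is optimal for all $d\ge\log^{1+\varepsilon}n$. The time is linear in the input size once $d\ge 2^{C\sqrt{\log n\log\log n}}$. In every dimension, we also match their quality in expected time $O(nd)+\tilde O(n)$.

For $\ell_2^d$, we sample separating decompositions of the optimal quality $O(\sqrt{\log n})$ in time $\tilde O(nd)$. The tool is a polynomial-time counterpart of the "spherical cubes" rounding scheme.

## 1. Introduction

Let $X$ be an $n$-point metric space, and let $B(x,t)$ denote a closed ball in $X$. For a partition $\mathcal P$ of $X$, let $\mathcal P(x)$ be the cluster containing $x$. The partition is *$\Delta$-bounded* if all clusters have diameter at most $\Delta$. Following [KPP], a distribution over $\Delta$-bounded partitions is

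- a *padded decomposition of quality $q$* if $\Pr[B(x,\gamma\Delta)\subseteq\mathcal P(x)]\ge e^{-q\gamma}$ for all $x$ and all $0\le\gamma\le1/q$;
- a *separating decomposition of quality $q$* if $\Pr[\mathcal P(x)\ne\mathcal P(y)]\le q\cdot\operatorname{dist}(x,y)/\Delta$ for all $x,y$.

### Previous results

**The $\ell_\infty$ norm.** Bartal's ball carving [Bar] gives padded decompositions of quality $O(\log n)$ in time $O(n^2d)$. The main theorem of Krauthgamer, Petruschka and Petruschka [KPP] gives quality $O(\log n\log\log d)$ in time $\tilde O(nd^2)$. To our knowledge, no better quality was known in time $n^{1+o(1)}\operatorname{poly}(d)$.

One can also decompose a spanner, but this multiplies $O(\log n)$ by the stretch. Thus the recent reduction from spanners to nearest-neighbor search [APSZ], combined with Indyk's $O(\log\log d)$-approximation [Ind], does not remove the extra factor. A lower bound $\Omega(\varepsilon\log n)$ for $d=n^\varepsilon$ is noted in [KPP].

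**The $\ell_2$ norm.** The optimal quality of separating decompositions is $\Theta(\sqrt{\log n})$ [CCGGP]. The best time bound reported for this quality is $\tilde O(n^2+nd)$; see [KPP]. For $0<\rho<1$, [KPP] obtain quality $O(\sqrt{\rho^{-1}\log n\log\log n})$ in time $\tilde O(n^{1+\rho}+nd^2)$. They also announce near-optimal quality $\tilde O(\sqrt{\log n})$ in near-linear time.

### New results

**Theorem 1 (main theorem).** *Given $n$ points in $\ell_\infty^d$ and $\Delta>0$, one can sample from a padded decomposition of*

*(a) quality $O(\log n)$, in expected time $O(nd)+n\cdot2^{O(\sqrt{\log n\,\log\log d})}$;*

*(b) quality $O(\log n\log\log d)$, in expected time $O(nd)+n\log^{O(1)}n$.*

For $d>n$, the second term in (a) is $O(nd)$. So for every $d$ the time in (a) is at most
$$O(nd)+n\cdot2^{O(\sqrt{\log n\log\log n})}=O(nd)+n^{1+o(1)}.$$
For example, when $d=n^\varepsilon$, the quality improves from $O(\log n\log\log n)$ to $O(\log n)$, and the time improves from $\tilde O(n^{1+2\varepsilon})$ to the input size $O(n^{1+\varepsilon})$.

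The quality in (a) is optimal already in polylogarithmic dimension.

**Theorem 2.** *Fix $0<\varepsilon\le1$. For all large $n$, there are a set of at most $n$ points in $\ell_\infty^d$, with $d\le\log^{1+\varepsilon}n$, and a bound $\Delta$ for which every padded decomposition has quality $\Omega(\varepsilon\log n)$.*

For $\ell_2$ we obtain optimal quality and near-linear time together. This improves both the proved and the announced bounds of [KPP].

**Theorem 3.** *Given $n$ points in $\ell_2^d$ and $\Delta>0$, one can sample from a separating decomposition of quality $O(\sqrt{\log n})$ in expected time $O(nd\log n)+n\log^{4+o(1)}n$.*

**What remains open.** Below dimension $2^{\Theta(\sqrt{\log n\log\log n})}$, Theorem 1(a) takes almost-linear time. We do not prove that quality $O(\log n)$ is attainable there in time $\tilde O(nd)$.

### Ideas

Theorem 1 rests on two ideas.

1. The reduction from covers to decompositions used in [KPP] pays the approximation factor of the cover in the *quality*. We pay it only in the *running time* (Section 3). We carve balls using true distances, and use the cover only to find candidate points.
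2. For decompositions of $\ell_\infty^d$, the dimension can be reduced to $O(\sqrt d\log^2n)$ at a constant loss in quality (Section 5). After clustering on $\sqrt d$ random coordinates, what is left of each point is sparse.

Theorem 3 rests on a way to sparsify probability distributions that barely increases their Hellinger distances (Section 7).

## 2. Preliminaries

We assume $n,d\ge4$ and write $\log=\log_2$. We use the real RAM, with unit-cost floor, elementary functions and uniform random samples. Points are indexed and may coincide.

A random partition has *cut rate* $\kappa$ if
$$\Pr[B(x,t)\not\subseteq\mathcal P(x)]\le\kappa t\qquad\text{for all }x\in X,\ t\ge0 .$$
We use four elementary facts.

**(F1) Rate and quality.** A padded decomposition of quality $q$ has cut rate $q/\Delta$. This follows from $1-e^{-z}\le z$, the claim being trivial for $t>\Delta/q$. Conversely, a $\Delta$-bounded partition of cut rate $q/\Delta$ is padded with quality $2q$, since $1-z\ge e^{-2z}$ on $[0,1/2]$.

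**(F2) Pullback.** Pulling a partition back along a $1$-Lipschitz map $f$ preserves the cut rate, since $f(B(x,t))\subseteq B(f(x),t)$.

**(F3) Refinement.** Suppose $\mathcal P$ has cut rate $\kappa$ and, conditionally on $\mathcal P$, each cluster is partitioned with cut rate $\kappa'$ in its induced metric. By a union bound, the result has cut rate $\kappa+\kappa'$.

**(F4) Restarting.** Suppose a trial takes expected time $T$ and is accepted with probability at least $1/2$. Repeating it until acceptance takes expected time at most $2T$. Conditioning on acceptance at most doubles the probability of any event, so it at most doubles the cut rate.

A randomly shifted grid of side $\Delta$ in $\ell_\infty^d$ is $\Delta$-bounded and has cut rate $2d/\Delta$. It can be computed in time $O(nd\log n)$ by sorting.

*Remark (worst-case time).* Our time bounds become worst-case at the cost of a logarithmic factor. Stop each run at twice its expected time bound. After $\lceil\log d\rceil$ stopped runs, use a shifted grid, which has quality $O(d)$ in both of our settings. The grid is used with probability at most $1/d$, so the quality changes by only a constant factor.

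## 3. Ball carving through a coarse cover

An *$(r,c)$-cover* of $X$ is a family $\mathcal C$ of nonempty subsets, each of diameter at most $cr$, such that every two points at distance at most $r$ lie in a common member. The two points may be equal. Write $\|\mathcal C\|=\sum_{C\in\mathcal C}|C|$.

The next lemma holds in every metric space, and its cut rate does not depend on $c$. The exponential radii come from [Bar].

**Lemma 4.** *Let $|X|\le n$ and $r=\Delta/(4\ln(2n))$. Given an $(r,c)$-cover $\mathcal C$, one can sample a $\Delta$-bounded partition of cut rate $8\ln(2n)/\Delta$. The expected number of distance evaluations and other operations is $O(e^{c/2}\|\mathcal C\|)$.*

*Proof.* Let $\lambda=1/(2r)=2\ln(2n)/\Delta$. Let $G$ be the graph on $X$ in which every member of $\mathcal C$ is made a clique. We never build $G$ explicitly.

A trial starts with $U=X$ and repeats the following round until $U$ is empty.

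1. Let $u$ be the first point of $U$. Draw an exponential random variable $R$ of rate $\lambda$.
2. Let $K=K(R)$ be the connected component of $u$ in the induced graph $G[U\cap B(u,R)]$.
3. Make $K$ a cluster and remove it from $U$.

Accept the trial if all radii are at most $\Delta/2$. An accepted partition is $\Delta$-bounded. There are at most $n$ rounds and $\Pr[R>\Delta/2]=1/(2n)$, so the acceptance probability is at least $1/2$. We now analyze one trial, without conditioning on acceptance.

*The key inequality.* Fix the history before a round, and a nonempty set $S\subseteq U$ such that $G[S]$ is connected. We claim that
$$\Pr[S\subseteq K]\ \ge\ e^{-\lambda\operatorname{diam}S}\,\Pr[S\cap K\ne\emptyset].\tag{1}$$

The set $K(R)$ is an increasing, right-continuous step function of $R$. If it never meets $S$, then (1) is trivial. Otherwise there is a least $R_0\ge0$ such that $K(R_0)$ contains some $y\in S$. Then $\Pr[S\cap K\neq\emptyset]=e^{-\lambda R_0}$ and $\operatorname{dist}(u,y)\le R_0$.

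If $R\ge R_0+\operatorname{diam}S$, then $S\subseteq U\cap B(u,R)$. Since $G[S]$ is connected and $y\in K(R)$, it follows that $S\subseteq K(R)$. This range of $R$ has probability $e^{-\lambda R_0}e^{-\lambda\operatorname{diam}S}$, proving (1).

*Cut rate.* Let $S=B(x,t)$ with $t\le r$. Every other point of $S$ is adjacent to $x$, so $G[S]$ is connected. Let $E_j$ be the event that round $j$ is the first to remove a point of $S$. Averaging (1) over the histories in which $S\subseteq U$ at the start of round $j$ gives
$$\Pr[\text{round $j$ removes all of }S]\ge e^{-2\lambda t}\Pr[E_j].$$
Summing over $j$ gives $\Pr[S\subseteq\mathcal P(x)]\ge e^{-2\lambda t}\ge1-2\lambda t$. For $t>r$ we have $2\lambda t>1$. Hence the trial has cut rate $2\lambda$.

*Time.* Compute $K$ by a search from $u$. When a point enters $K$, go through the members $C\in\mathcal C$ containing it. If $C$ has not yet been scanned in this round, scan it and add the points of $C\cap U\cap B(u,R)$ to $K$.

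Let $N_C$ be the number of rounds that remove a point of $C$. The total work is $O(\|\mathcal C\|+\sum_C N_C|C|)$. In every round in which $C\cap U$ is nonempty, apply (1) to the clique $S=C\cap U$. Exactly one round removes the last points of $C$. Summing over the rounds therefore gives
$$1\ge e^{-\lambda cr}\,\mathbb E N_C=e^{-c/2}\,\mathbb E N_C .$$
So a trial has expected cost $O(e^{c/2}\|\mathcal C\|)$. Now apply (F4). ∎

## 4. Covers in $\ell_\infty$

The following construction is Indyk's separator-or-dense-box recursion [Ind]. Its use for covers is from [KPP], who also sketch this overlapping variant. We include a proof for completeness.

**Lemma 5.** *Let $r>0$, $0<\rho\le1$ and $T=\lceil\rho^{-1}\log\log(4d)\rceil$. For any $m$ points in $\ell_\infty^d$, an $(r,2T+2)$-cover with $\|\mathcal C\|\le2m^{1+\rho}$ can be computed in time $O(Td^2m^{1+\rho}\log(2m))$.*

*Proof.* Scale so that $r=1$. We process a nonempty set $S$ recursively. Let $z$ be its coordinatewise median. For $i\in[d]$ and $\sigma=\pm1$, let $p_{i,\sigma}(t)$ be the fraction of $x\in S$ with $\sigma(x_i-z_i)>t$. Then $p_{i,\sigma}(0)\le1/2$.

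*Split case.* Suppose some $p=p_{i,\sigma}$ and some $t\in\{0,\dots,T-1\}$ satisfy
$$p(t+1)\ge\max\{p(t)^{1+\rho},\,1/(4d)\}.$$
Recurse on
$$S_1=\{x\in S:\sigma(x_i-z_i)\le t+1\},\qquad S_2=\{x\in S:\sigma(x_i-z_i)>t\}.$$
Every pair in $S$ at distance at most $1$ lies within $S_1$ or within $S_2$. Both sets have size at most $(1-\frac1{4d})|S|$. Moreover,
$$|S_1|^{1+\rho}+|S_2|^{1+\rho}\le\big(1-p(t+1)+p(t)^{1+\rho}\big)|S|^{1+\rho}\le|S|^{1+\rho}.\tag{2}$$

*Box case.* If there is no split, then every $p=p_{i,\sigma}$ has $p(T)\le1/(4d)$. Otherwise we would have $p(t+1)<p(t)^{1+\rho}$ for all $t<T$. This gives $p(T)\le2^{-(1+\rho)^T}\le1/(4d)$, using $1+\rho\ge2^\rho$, a contradiction.

By a union bound, $S'=\{x\in S:\|x-z\|_\infty>T\}$ has size at most $|S|/2$. Output the set $\{x\in S:\|x-z\|_\infty\le T+1\}$ and recurse on $S'$. Every pair in $S$ at distance at most $1$ lies within the output set or within $S'$.

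*Size and time.* By induction, the total output size for $S$ is at most $2|S|^{1+\rho}$. In the split case use (2). In the box case use $|S|+2(|S|/2)^{1+\rho}\le2|S|^{1+\rho}$.

The recursion has depth $O(d\log(2m))$. By (2), the sets on each level have total size at most $m^{1+\rho}$. Processing $S$ takes time $O(Td|S|)$. ∎

**Corollary 6.** *For any $m\le n$ points in $\ell_\infty^d$, a $\Delta$-bounded partition of cut rate $8\ln(2n)/\Delta$ can be sampled in expected time $m\,d^3\,2^{O(\sqrt{\log n\log\log d})}$.*

*Proof.* Put $\Lambda=\sqrt{\log n\log\log(4d)}$ and $\rho=\min\{1,\Lambda/\log n\}$. Then $m^\rho\le2^\Lambda$ and $T\le\Lambda+\log\log(4d)+1$. Hence both $T$ and $e^{T+1}$ are at most $d\,2^{O(\Lambda)}$. Apply Lemma 5 and then Lemma 4, in which a distance evaluation costs $O(d)$. ∎

## 5. Dimension reduction and the main theorem

Define
$$s=\lceil4\sqrt d\ln n\rceil,\qquad J=\lceil4\log n\rceil,\qquad d'=4sJ=O(\sqrt d\log^2n).$$

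**Lemma 7.** *Suppose an algorithm $\mathcal A$, given any $m\le n$ points in $\ell_\infty^{d'}$ and any $\Delta$, samples a $\Delta$-bounded partition of cut rate $q/\Delta$ in expected time $m\tau$. Then the same task in $\ell_\infty^d$ can be solved with cut rate $32q/\Delta$ in expected time $O(m(d+d'+\tau))$.*

Step 3 below is the known max-hashing embedding for nonnegative sparse vectors; see [SWZ].

*Proof.* Let $\theta=\Delta/8$. A trial has three steps.

1. Sample $\lceil\sqrt d\rceil$ coordinates uniformly and independently. Project the points onto these coordinates, pad with zeros, and run $\mathcal A$ with diameter bound $\theta$.
2. In each resulting cluster $P$, fix a point $u$. For $x\in P$ define $\varphi(x)\in\mathbb R_{\ge0}^{[d]\times\{\pm1\}}$ by
$$\varphi(x)_{i,\sigma}=\max\{0,\ \sigma(x_i-u_i)-\theta\}.$$
3. Draw independent uniformly random functions $h_1,\dots,h_J:[d]\times\{\pm1\}\to[4s]$. Define $\chi(x)\in\mathbb R^{d'}$ by
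$$\chi(x)_{j,b}=\max\{\varphi(x)_a:h_j(a)=b\},$$
where an empty maximum is $0$. Refine each $P$ by running $\mathcal A$ on $\chi(P)$ with diameter bound $\theta$.

Accept the trial if

- (i) every $\varphi(x)$ has at most $s$ nonzero entries, and
- (ii) every point is within distance $4\theta$ of the first point of its final cluster.

By (ii), an accepted partition is $\Delta$-bounded. If (i) fails, we abandon the trial before Step 3, although its partition is still defined for the analysis.

*Cut rate.* The projection in Step 1 is $1$-Lipschitz. For every outcome of the random choices, $\chi$ is $1$-Lipschitz on each $P$. By (F2) and (F3), a trial has cut rate $2q/\theta=16q/\Delta$.

*Condition (i).* Suppose two points differ by more than $\theta$ in more than $s$ coordinates. They can share a cluster in Step 1 only if the sample misses all these coordinates. This has probability at most $e^{-s/\sqrt d}\le n^{-4}$. Hence (i) fails with probability at most $n^{-2}$.

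*Condition (ii).* Fix an outcome of Step 1 satisfying (i), and points $x,y$ in the same cluster $P$. Let $a$ be an index attaining $\|\varphi(x)-\varphi(y)\|_\infty$. At most $2s$ other indices are nonzero in $\varphi(x)$ or $\varphi(y)$. With probability at least $1/2$, the function $h_j$ maps none of them to $h_j(a)$. In that case $\chi(x)_{j,h_j(a)}=\varphi(x)_a$, and likewise for $y$. Therefore
$$\|\chi(x)-\chi(y)\|_\infty=\|\varphi(x)-\varphi(y)\|_\infty$$
except with probability $2^{-J}\le n^{-4}$. With probability at least $1-n^{-2}$, this holds for all such pairs.

On that event, any $x,y$ in the same final cluster satisfy $\|\varphi(x)-\varphi(y)\|_\infty\le\theta$. The number $x_i-u_i$ is within $\theta$ of $\varphi(x)_{i,+1}-\varphi(x)_{i,-1}$, and likewise for $y$. So $\|x-y\|_\infty\le4\theta$, which gives (ii). The acceptance probability is thus at least $1-2n^{-2}\ge1/2$.

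*Time.* Computing $\varphi$ and checking (i) and (ii) cost $O(d)$ per point. Sample hash values only when they are first needed. Given (i), computing $\chi$ then costs $O(sJ)=O(d')$ per point. The calls to $\mathcal A$ take expected time at most $2m\tau$ in total. Now apply (F4). ∎

**Proof of Theorem 1.** If $d\le\log n$, a shifted grid gives quality $O(\log n)$ in time $O(n\log^2n)$. So assume $d>\log n$.

Apply Lemma 7 twice. This loses a constant factor in the cut rate, and passes through the dimensions
$$d_1=O(\sqrt d\log^2n),\qquad d_2=O(d^{1/4}\log^3n)\le d^{O(1)} .$$
The expected time per point is $O(d+d_1+d_2+\tau)$, where $\tau$ is the time per point in dimension $d_2$.

(a) Use Corollary 6 in dimension $d_2$. By (F1), the quality is $O(\log n)$. The time per point is $O(d)+d^{3/4}W$, where $W=2^{O(\sqrt{\log n\log\log d})}$ absorbs the powers of $\log n$. The claim follows from $d^{3/4}W\le d+W^4$.

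(b) In dimension $d_2$, merge coinciding points by sorting and use the main theorem of [KPP], as stated in Section 1. The quality is $O(\log n\log\log d)$. The time per point is $O(d)+\sqrt d\log^{O(1)}(nd)$, which is $O(d)+\log^{O(1)}n$. ∎

## 6. The lower bound

**Proof of Theorem 2.** For all large $N$ there is a connected cubic graph with at most $N$ vertices and girth $\Omega(\log N)$ [ES]. Take $N=\lfloor\log^\varepsilon n\rfloor$, so the girth is $g=\Omega(\varepsilon\log\log n)$. For large $n$ we have $g\ge8$.

Let $k=\lfloor\log n/(3\log\log n)\rfloor$. Replace each edge by a path of $k$ unit edges, and call the original vertices *branch vertices*. The new graph has girth $gk$. Its vertex set $V$ satisfies $|V|\le2Nk\le\log^3n$, so $|V^k|\le n$.

Let $f(v)$ be the vector of graph distances from $v$ to the branch vertices. Every vertex is within $k/2$ of a branch vertex, so
$$\operatorname{dist}(v,v')-k\le\|f(v)-f(v')\|_\infty\le\operatorname{dist}(v,v').$$
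Give $V^k$ the maximum metric and apply $f$ to each factor. This is a $1$-Lipschitz map into $\ell_\infty^d$ with $d\le Nk\le\log^{1+\varepsilon}n$. Our point set is its image, and $\Delta=gk/8$.

Take a padded decomposition of quality $q$ and pull it back to $V^k$. By (F1) and (F2), it has cut rate $q/\Delta$. The projection of any cluster to any factor has diameter at most $\Delta+k\le gk/4$.

*One factor.* Let $A\subseteq V$ have diameter at most $gk/4$. We claim that at least $|A|/(9k)$ of its vertices have a neighbor outside $A$.

By the girth bound, $A$ induces a forest. Let $Q$ be a component of this forest, with $b$ branch vertices. Summing degrees shows that exactly $b+2$ edges leave $Q$, and all of them leave $A$. If $b=0$, then $|Q|<k$. If $b\ge1$, every vertex of $Q$ lies on a subdivided edge incident to a branch vertex of $Q$, so $|Q|\le3kb$. In both cases, at least $(b+2)/3\ge|Q|/(9k)$ vertices of $Q$ have a neighbor outside $A$. This proves the claim.

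*The product.* For a cluster $P$, put $P_0=P$. Let $P_i$ consist of the $x\in P_{i-1}$ that stay in $P_{i-1}$ whenever $x_i$ is replaced by a neighbor. Applying the claim to every line in direction $i$ gives $|P_i|\le(1-\frac1{9k})|P_{i-1}|$. Hence $|P_k|\le e^{-1/9}|P|$.

If $B(x,1)\subseteq P$, then $x\in P_k$. So in every partition in the support, at least a $1-e^{-1/9}$ fraction of the unit balls are cut. It follows that $q/\Delta\ge1-e^{-1/9}$. Thus $q=\Omega(gk)=\Omega(\varepsilon\log n)$. ∎

## 7. Euclidean space

Building on Raz [Raz], Kindler, O'Donnell, Rao and Wigderson [KORW] gave a randomized rounding of $\mathbb R^k$ to $\mathbb Z^k$ that separates $x$ and $y$ with probability $O(\|x-y\|_2)$. Evaluating it directly takes time exponential in $k$. We obtain the same guarantee in polynomial time, apart from a small failure probability. We are not aware of an earlier polynomial-time construction; see [HIKLY] for the role of such partitions in replicable estimation.

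**Theorem 8.** *For $k\ge2$ and $0<\eta<1/2$, there is a random map $h:\mathbb R^k\to\mathbb Z^k\cup\{\bot\}$ such that, for all $x,y$:*

1. *if $h(x)\ne\bot$, then $\|h(x)-x\|_\infty<1$;*
2. $\Pr[h(x)=\bot]\le\eta$;
3. $\Pr[h(x)\ne h(y)\text{ and neither is }\bot]\le8\|x-y\|_2$.

*The map can be sampled and evaluated at any $n$ points in total time $nk\,2^{O(\sqrt{\log k})}\log^3(n/\eta)$.*

As in [Raz, KORW], we attach a product distribution to each point and use the subadditivity of squared Hellinger distance over products. The full product has exponential support. We therefore build it along a binary tree and sparsify at every node. The tree has $\log k$ levels, so each sparsification may lose only a factor $1+O(1/\log k)$.

### 7.1 Sparsification with almost no expansion

In this section, unmarked norms are Euclidean. A *state* on a countable set $U$ is a finitely supported, nonnegative unit vector in $\ell_2(U)$. Its squared entries form a probability distribution.

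**Lemma 9.** *Let $w\ge2$ be an integer, $M\ge1$, $0<\varepsilon\le1/2$ and $L=12Me^w$. There is a random map $\Phi$, sending each state on $U$ to a state on $U\times\mathbb Z$ or to $\bot$, such that for all states $a,b$:*

*(a) If $\Phi(a)\ne\bot$, its support has size at most $L$ and lies in $\operatorname{supp}(a)\times\mathbb Z$.*

*(b)* $\Pr[\Phi(a)=\bot]\le2e^{-\varepsilon^2M/2}$.

*(c) Counting the distance as $0$ when either value is $\bot$,*
$$\mathbb E\|\Phi(a)-\Phi(b)\|^2\le\frac{1+4\pi^2/w^2}{1-\varepsilon}\,\|a-b\|^2 .$$

*Proof.* We spread each entry smoothly over $w$ scales, and then apply importance sampling at a fixed rate in each scale.

*Spreading.* Let $\psi(t)=\sqrt{2/w}\,\sin(\pi t/w)$ on $[0,w]$, and $\psi=0$ elsewhere. For real $t$, exactly $w$ integers $j$ satisfy $t-j\in[0,w)$. The corresponding numbers $e^{2\pi\mathrm i(t-j)/w}$ sum to zero. The double-angle formulas therefore give
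$$\sum_{j\in\mathbb Z}\psi(t-j)^2=1,\qquad\sum_{j\in\mathbb Z}\psi(t-j)\psi'(t-j)=0,\qquad\sum_{j\in\mathbb Z}\psi'(t-j)^2=\frac{\pi^2}{w^2}.\tag{3}$$
The first identity holds for all $t$, and the other two for $t\notin\mathbb Z$.

Define a curve $\Gamma:[0,1]\to\ell_2(\mathbb Z)$ by $\Gamma(0)=0$ and
$$\Gamma(\alpha)_j=\alpha\,\psi(t-j),\qquad\text{where }t=\ln(\alpha^{-2}).$$
By (3), $\|\Gamma(\alpha)\|=\alpha$. For $t\notin\mathbb Z$ we have $\Gamma'(\alpha)_j=\psi(t-j)-2\psi'(t-j)$, so (3) gives $\|\Gamma'(\alpha)\|^2=1+4\pi^2/w^2$. The curve is continuous on $[0,1]$ and piecewise smooth away from $0$. Hence
$$\|\Gamma(\alpha)-\Gamma(\beta)\|^2\le(1+4\pi^2/w^2)(\alpha-\beta)^2.\tag{4}$$
Since $\psi$ vanishes outside $(0,w)$, we also have
$$\Gamma(\alpha)_j\ne0\quad\Longrightarrow\quad\alpha^2<e^{-j}<e^w\alpha^2.\tag{5}$$

*Sampling.* Let $p_j=\min\{1,Me^{-j}\}$. Draw independent variables $\xi_{u,j}\sim\operatorname{Bernoulli}(p_j)$, shared by all inputs. Put
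$$\Psi(a)_{u,j}=\xi_{u,j}\,\Gamma(a_u)_j/\sqrt{p_j}.$$
Then $\mathbb E\|\Psi(a)\|^2=1$, and by (4),
$$\mathbb E\|\Psi(a)-\Psi(b)\|^2=\sum_u\|\Gamma(a_u)-\Gamma(b_u)\|^2\le(1+4\pi^2/w^2)\|a-b\|^2.\tag{6}$$
Set $\Phi(a)=\bot$ if $\|\Psi(a)\|^2<1-\varepsilon$ or if $\Psi(a)$ has more than $L$ nonzero entries. Otherwise set $\Phi(a)=\Psi(a)/\|\Psi(a)\|$. Part (a) is immediate.

*Part (b).* We use two standard Chernoff bounds. If $Y$ is a sum of independent $[0,1]$-valued variables with $\mathbb EY\le\mu$, then $\Pr[Y\le\mathbb EY-z]\le e^{-z^2/(2\mu)}$ for $z>0$, and $\Pr[Y\ge z]\le2^{-z}$ for $z\ge6\mu$.

In the sum $\|\Psi(a)\|^2$, the terms with $p_j=1$ are deterministic. By (5), every other nonzero term is at most $a_u^2/(Me^{-j})\le1/M$. Applying the first bound to $M$ times the random part gives
$$\Pr[\|\Psi(a)\|^2<1-\varepsilon]\le e^{-\varepsilon^2M/2}.$$

By (5) and a geometric sum, the expected support size of $\Psi(a)$ is at most $\sum_u2Me^wa_u^2=L/6$. So the support size exceeds $L$ with probability at most $2^{-L}\le e^{-\varepsilon^2M/2}$.

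*Part (c).* All nonzero vectors $v,v'$ satisfy
$$\|v-v'\|^2=(\|v\|-\|v'\|)^2+\|v\|\|v'\|\,\Big\|\frac v{\|v\|}-\frac{v'}{\|v'\|}\Big\|^2 .$$
So if neither value is $\bot$, then $\|\Phi(a)-\Phi(b)\|^2\le\|\Psi(a)-\Psi(b)\|^2/(1-\varepsilon)$. Take expectations and use (6). ∎

### 7.2 Proof of Theorem 8

Padding with zero coordinates, assume $k=2^H$. We use Lemma 9 with
$$\varepsilon=\frac1{2H},\qquad w=\lceil2\pi\sqrt H\rceil,\qquad M=8H^2\ln(2k/\eta).$$
The failure probability in part (b) is then at most $\eta/k$. The factor in part (c) is at most $\nu=(1+\frac1H)/(1-\frac1{2H})$, and $\nu^H\le2e$.

*Construction.* Take a complete binary tree whose leaves are the $k$ coordinates. Each node $v$ has a label set $U_v$. For each $x\in\mathbb R^k$ we define $a_v(x)$, which is a state on $U_v$ or $\bot$.

- At leaf $i$, let $U_i=\mathbb Z$. Put $a_i(x)_z=\cos(\frac\pi2(x_i-z))$ if $|x_i-z|<1$, and $a_i(x)_z=0$ otherwise.
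- At a node $v$ with children $v_1,v_2$, let $U_v=U_{v_1}\times U_{v_2}\times\mathbb Z$. Take an independent map $\Phi_v$ from Lemma 9, and put
$$a_v(x)=\Phi_v\big(a_{v_1}(x)\otimes a_{v_2}(x)\big).$$
If either child has value $\bot$, put $a_v(x)=\bot$.

If the root has value $\bot$, set $h(x)=\bot$. Otherwise let $a$ be the root state. Take independent exponential variables $E_u$ of rate $1$, shared by all inputs, and select the label $u\in\operatorname{supp}(a)$ minimizing $E_u/a_u^2$. This label contains one label $z_i\in\mathbb Z$ of each leaf $i$. Set $h(x)=(z_1,\dots,z_k)$.

*Properties 1 and 2.* By Lemma 9(a), each $z_i$ lies in the support of $a_i(x)$, so $|x_i-z_i|<1$. Property 2 is a union bound over the $k-1$ internal nodes.

*Property 3.* Fix $x,y$. Let $D_v=\|a_v(x)-a_v(y)\|^2$, with $D_v=0$ if either value is $\bot$.

As $x_i$ moves between consecutive integers, $a_i(x)$ traverses a quarter of a unit circle at speed $\pi/2$. So at a leaf, $D_i\le\frac{\pi^2}4(x_i-y_i)^2$. For unit vectors,
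$$\|a\otimes b-a'\otimes b'\|^2=2-2\langle a,a'\rangle\langle b,b'\rangle\le\|a-a'\|^2+\|b-b'\|^2,$$
because $(1-\langle a,a'\rangle)(1-\langle b,b'\rangle)\ge0$. The map $\Phi_v$ is independent of the randomness below $v$. Lemma 9(c) therefore gives $\mathbb ED_v\le\nu(\mathbb ED_{v_1}+\mathbb ED_{v_2})$. By induction,
$$\mathbb ED_{\mathrm{root}}\le2e\cdot\frac{\pi^2}4\|x-y\|^2.\tag{7}$$

The final selection is standard correlated sampling (see, for example, [AS]), and we recall its analysis. Condition on root states $a,b$ for $x,y$. Put $p_u=a_u^2$, $q_u=b_u^2$ and $\delta=\frac12\|p-q\|_1$. A label $u$ in both supports is selected for both points with probability
$$\Big(\sum_{u'}\max\Big\{\frac{p_{u'}}{p_u},\frac{q_{u'}}{q_u}\Big\}\Big)^{-1}\ge\frac{\min\{p_u,q_u\}}{1+\delta}.$$
Summing over $u$, the selections agree with probability at least $\frac{1-\delta}{1+\delta}\ge1-2\delta$. By Cauchy–Schwarz, $2\delta\le\|a-b\|\,\|a+b\|\le2\|a-b\|$. By Jensen's inequality and (7), the probability in Property 3 is at most
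$$2\,\mathbb E\sqrt{D_{\mathrm{root}}}\le\pi\sqrt{2e}\,\|x-y\|\le8\|x-y\|.$$

*Time.* Every $a_v(x)$ has at most $L=2^{O(\sqrt{\log k})}\log(1/\eta)$ nonzero entries. For one point and one node, we therefore inspect at most $wL^2$ labels.

We sample all random variables when they are first needed. Each node keeps a balanced search tree of the labels seen so far, storing an integer name and the random variables of each label. At an internal node, the key consists of the two child names and the index $j$. A lookup costs $O(\log(nL))$, and decoding the selected root label costs $O(k)$. The total time is $O(nkwL^2\log(nL))$, which is within the claimed bound. ∎

### 7.3 Proof of Theorem 3

Let $\Pi$ be a $k\times d$ matrix of independent $N(0,1/k)$ entries. Then $\mathbb E\|\Pi z\|\le\|z\|$ for every $z$. By the Johnson–Lindenstrauss lemma [JL], there is $k=O(\log n)$ such that, with probability at least $3/4$, all input pairs satisfy $\|\Pi(x-y)\|\ge\|x-y\|/2$.

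Let $\sigma=8\sqrt k/\Delta$. A trial samples $\Pi$ and an independent map $h$ from Theorem 8 with $\eta=1/(4n)$. It groups the points by the value $h(\sigma\Pi x)$. Accept if no value is $\bot$ and every point is within $\Delta/2$ of the first point of its group. An accepted partition is $\Delta$-bounded.

With probability at least $1/2$, the Johnson–Lindenstrauss event holds and no value is $\bot$. In that case, two points in one group satisfy $\sigma\|\Pi(x-y)\|\le2\sqrt k$ by Property 1. Hence $\|x-y\|\le\Delta/2$, and the trial is accepted.

Repeat until acceptance. By Property 3, the output separates $x$ and $y$ with probability at most
$$2\Pr[\text{a trial is accepted and separates }x,y]\le16\sigma\,\mathbb E\|\Pi(x-y)\|\le128\sqrt k\,\frac{\|x-y\|}\Delta .$$
So the quality is $O(\sqrt{\log n})$. Each trial takes time $O(nd\log n)$ for projection and verification, and $n\log^{4+o(1)}n$ for rounding and sorting. ∎
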